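# Mean field game equilibria under a Lyapunov condition and sharp local regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shaposhnikov and Shatilovich proved existence of mean field game equilibria under a Lyapunov condition, a global Lipschitz-type condition, and a bound on the growth of the coefficients. We remove the growth bound and replace the Lipschitz-type condition by a local alternative between pathwise uniqueness and ellipticity. Where the diffusion is nondegenerate and the control cost is at least quadratic, continuous coefficients suffice. For a cost $|u|^p$ with $1<p<2$ and nondegenerate Lipschitz diffusion, we find the exact Hölder exponent required of the control matrix: it is $2/p-1$. Below this exponent equilibria can fail to exist, even with additive Brownian noise. The theorem also covers controlled diffusion, arbitrary open state spaces, and state costs of critical growth.

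## 1. Setting and known results

Fix $T>0$, an open set $D\subset\mathbb R^d$, a closed set $U\subset\mathbb R^{d_1}$ and a point $u_0\in U$. Let $V\in C^2(D)$ and $H\in C(U)$ satisfy $V,H\ge1$ and have compact sublevel sets. Write $m(\varphi)=\int\varphi\,dm$. The initial law $\nu$ satisfies $\nu(V)<\infty$.

A *flow* is a weakly continuous curve $(\mu_t)_{t\in[0,T]}$ of probability measures on $D$ with $\|\mu\|:=\sup_t\mu_t(V)<\infty$. We write $\mu^n\to\mu$ if $\sup_n\|\mu^n\|<\infty$ and $\mu^n_t\to\mu_t$ weakly for every $t$.

For each flow $\mu$ we are given Borel functions $B^\mu(t,x,u)\in\mathbb R^d$, $\sigma^\mu(t,x,u)\in\mathbb R^{d\times d_0}$, $f^\mu(t,x,u)$ and $g^\mu(x)$. We drop the superscript when $\mu$ is fixed. Put
$$A=\tfrac12\sigma\sigma^\top,\qquad L\varphi=\operatorname{tr}(AD^2\varphi)+\langle B,\nabla\varphi\rangle .$$
Matrix norms are Hilbert–Schmidt norms.

Let $\mathcal R(\mu)$ be the set of measures $\Pi=q(t,x;du)\,\eta_t(dx)\,dt$, with $q$ a probability kernel and $\eta$ a weakly continuous curve of probability measures on $D$, such that $\Pi(H)<\infty$ and
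$$\eta_t(\varphi)=\nu(\varphi)+\Pi(1_{[0,t]}L^\mu\varphi)\qquad(t\in[0,T],\ \varphi\in C_c^\infty(D)).\tag{1}$$
If $q=\delta_{v(t,x)}$ for a Borel map $v$, we call $(v,\eta)$ a *feedback pair*. Set
$$J(\mu,\Pi)=\Pi(f^\mu)+\eta_T(g^\mu),\qquad \operatorname{val}(\mu)=\inf_{\mathcal R(\mu)}J(\mu,\cdot).$$
An **equilibrium** is a flow $\mu$ with a Borel map $v$ such that $(v,\mu)$ is a feedback pair in $\mathcal R(\mu)$ of finite, minimal cost.

By Itô's formula, every $D$-valued weak solution of
$$dX_t=B(t,X_t,\alpha_t)\,dt+\sigma(t,X_t,\alpha_t)\,dW_t\tag{2}$$
with $X_0\sim\nu$, progressive $\alpha$ and $\mathbb E\int_0^TH(\alpha_t)dt<\infty$ defines an element of $\mathcal R(\mu)$. An equilibrium is therefore optimal against all such controls.

### The theorem of Shaposhnikov and Shatilovich

In [SS, Theorem 2.1], $D=\mathbb R^d$, $U$ is convex, $B=b+Qu$, and $\sigma=\sqrt{2A}$ is uncontrolled. There are a convex, increasing, superlinear function $h$ with $h(0)=0$ and Legendre transform $h^*$, and a continuous weight $0\le V_0\le V$ with $V_0=o(V)$ at infinity. An equilibrium, with $H=1+h(|u|)$, is obtained under the following hypotheses.

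- **(H1)** $A,b,Q$ are locally bounded in $x$, uniformly in $t$ and for bounded $\|\mu\|$. For each $t$ they are continuous in $x$, and continuous in $\mu$ locally uniformly in $x$.
- **(H2.1)** $\operatorname{tr}(AD^2V)+\langle b,\nabla V\rangle+h^*(|Q^\top\nabla V|)\le C\big(V+\mu_t(V)+\sup_s\mu_s(V_0)\big)$.
- **(H2.2)** For a function $\Theta=\Theta^\mu(t,x)\ge0$,
$$|\sqrt{A(x)}-\sqrt{A(y)}|^2+\langle b(x)-b(y),x-y\rangle\le C_\mu(1+V(x)+V(y))|x-y|^2,$$
$$|Q(x)-Q(y)|\le(\Theta(x)+\Theta(y))|x-y|.$$
- **(H2.3)** $|A|+|b|+h^*(|Q|)+h^*(\Theta)\le C_\mu V$.
- **(H3)** $f,g$ have the analogous continuity in $(x,u,\mu)$, and $f$ is convex in $u$. With $N=C(V_0+\sup_s\mu_s(V_0))$, one has $|g|\le N$ and $h(|u|)-N\le f\le Ch(|u|)+N$.

### Other results

Lacker [La, Theorem 2.1] allows controlled diffusion. He assumes globally Lipschitz coefficients of linear growth, and state costs that grow strictly more slowly than the control cost. He also treats bounded coefficients with uniformly nondegenerate diffusion and compact $U$ [La, Section 6]. A linear programming formulation is developed in [DLT].

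Carmona–Lacker [CL] and, for unbounded controls, Horst–Sato [HS] allow discontinuous and path-dependent data and interaction through the controls. They require an invertible $\sigma$ that depends on neither the population nor the control. Those results go in a different direction, and we do not claim to contain them.

## 2. New results

Let $c,c_1,c_2\ge0$, and let $\ell\ge0$ be nondecreasing with $\ell(r)/r\to0$ as $r\to\infty$. We assume the following.

**(A1)** For each $t$, the functions $B,\sigma,f,g$ are sequentially continuous in $(x,u,\mu)$.

**(A2)** For each compact $K\subset D$ and $r,\varepsilon>0$ there is $C$ such that, for $x\in K$ and $\|\mu\|\le r$,
$$|A^\mu|+|B^\mu|\le\varepsilon H+C,\qquad f^\mu\le CH.$$

**(A3)** $L^\mu V\le c(V+H)+c_1\mu_t(V)+\ell(\|\mu\|)$.

**(A4)** With $\ell$ evaluated at $V(x)+\|\mu\|$,
$$f^\mu\ge H-\ell,\qquad g^\mu\ge-\ell,\qquad \max\{f^\mu(t,x,u_0),\,g^\mu(x)\}\le c_2V+\ell .$$
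Moreover, either $c_2=0$, or else $c_1=0$ and
$$|(\sigma^\mu)^\top\nabla V|^2\le C_\mu V(V+H).\tag{3}$$

**(A5)** (Filippov's condition.) The sets $\{(A^\mu(t,x,u),B^\mu(t,x,u),z):u\in U,\ z\ge f^\mu(t,x,u)\}$ are convex.

Fix $\mu$. A point of $[0,T)\times D$ is **regular** if it has a relatively open neighbourhood $I\times O$ on which (E) or (P) holds.

**(E)** $A=A(t,x)$ does not depend on $u$, is continuous in $x$ uniformly in $t$, and satisfies $A\ge\lambda\,\mathrm{Id}$ with $\lambda>0$. Also $|B|^2\le CH$.

**(P)** There is a Borel map $G:I\times O\times O\times U\to\mathbb R^{d_0}$, continuous in $(x,y,u)$, with $G(t,x,x,u)=0$ and $|G|^2\le CH(u)$, which has the following property. On any filtered space, let $W$ be a Brownian motion and $\alpha$ a progressive control with $\mathbb E\int H(\alpha_t)dt<\infty$. Let $X,Y$ start from the same point at a time $s\in I$. Suppose that, up to a stopping time $\tau$, their graphs stay in a compact subset of $I\times O$, $X$ solves (2), and
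$$dY_t=B(t,Y_t,\alpha_t)\,dt+\sigma(t,Y_t,\alpha_t)\big(dW_t+G(t,X_t,Y_t,\alpha_t)\,dt\big).$$
Then $X=Y$ on $[s,\tau]$ almost surely.

For $G=0$, condition (P) is ordinary local pathwise uniqueness. The choice between (E) and (P), and all constants in them, may depend on the point and on $\mu$.

**Theorem 1.** *Assume (A1)–(A5), and that every point of $[0,T)\times D$ is regular for every flow. Then an equilibrium $(v,\mu)$ exists. It is realized by a weak solution of (2) with $\alpha_t=v(t,X_t)$ and $X_t\sim\mu_t$ for all $t$.*

**Proposition 2.** *Let $\omega$ be continuous and nondecreasing on $[0,\infty)$, positive on $(0,\infty)$, with $\int_0^1dr/\omega(r)=\infty$. Write $\Delta B=B(t,x,u)-B(t,y,u)$, and similarly $\Delta\sigma$. Under (A1) and (A2), each of the following conditions on $I\times O$ implies (P).*

1. $2\langle x-y,\Delta B\rangle+|\Delta\sigma|^2\le H\,|x-y|\,\omega(|x-y|)$.
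2. $d=1$, $\ |\Delta\sigma|^2\le CH|x-y|$, *and* $\operatorname{sgn}(x-y)\Delta B\le H\,\omega(|x-y|)$.
3. $A\ge\lambda\,\mathrm{Id}$, $\ |\Delta\sigma|^2\le CH|x-y|^2$, *and* $|\Delta B|\le C(\sqrt H+H|x-y|)$.

**Corollary 3.** *In the setting of [SS], assume only (H1), (H2.1) and (H3). Suppose that for each $\mu$, every point has a neighbourhood on which one of the following holds, uniformly in $t$.*

1. *$Q$ is Lipschitz in $x$, and $|\sqrt{A(x)}-\sqrt{A(y)}|^2+\langle b(x)-b(y),x-y\rangle\le C|x-y|^2$.*
2. *$A\ge\lambda\,\mathrm{Id}$ is continuous in $x$, and $|u|^2\le C(1+h(|u|))$ on $U$.*
3. *$A\ge\lambda\,\mathrm{Id}$ is Lipschitz in $x$; for some $p\in(1,2)$ one has $|u|^p\le C(1+h(|u|))$ on $U$; and $Q$ is Hölder in $x$ with exponent $2/p-1$.*

*Then an equilibrium exists.*

Hypotheses (H2.2) and (H2.3) imply alternative 1 everywhere, because they make $\Theta$ locally bounded. So Corollary 3 contains [SS, Theorem 2.1]. Theorem 1 also contains [La, Theorem 2.1], as checked in Section 6.

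Here are three kinds of games covered by neither of those theorems.

**Rough coefficients.** Suppose the control cost is at least quadratic and $A$ is continuous in $(t,x)$. Then Corollary 3 requires a modulus of continuity only near $\{\det A=0\}$. The matrix $A$ may be unbounded and depend on $\mu$.

**Smooth coefficients of fast growth.** Take $d=2$, $U=\mathbb R^2$, $A=0$, $Q=\mathrm{Id}$, $b=|x|^2x^\perp+b_0(\mu_t)$ and $f=|u|^2$, with $b_0$ and $g$ bounded and continuous. Corollary 3 applies with $V=1+|x|^2$.

No choice of $V$ and $h$ fits [SS]. Indeed, (H3) forces $h^*(z)\ge z^2/4-C$. Averaging (H2.1) over circles then gives $(\bar V')^2\le C(1+\bar V)$ for the circular mean $\bar V$. Thus $\bar V(r)=O(r^2)$, contradicting (H2.3).

**Critical costs.** Take $D=U=\mathbb R^d$ and $B=b+u$ with $\langle b,x\rangle+|\sigma|^2\le C(1+|x|^2)$ and $|\sigma|\le C(1+|x|)$, where $b,\sigma$ do not depend on $u$. Let $f=|u|^2+F^\mu(t,x)$ with $-C\le F,g\le C(1+|x|^2)$. Then (A3) and (A4) hold with $V=1+|x|^2$, $H=1+|u|^2$ and $c_1=0$. Neither convexity in $x$ nor a short horizon is needed.

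The next theorem shows that the exponent $2/p-1$, the Osgood condition, and the alternative in (A4) cannot be relaxed.

**Theorem 4.** *There are games without an equilibrium of each of the following kinds.*

**(a)** *For any $1<p<2$ and $0<\gamma<2/p-1$: a game satisfying (H1), (H2.1) and (H3) with $h(z)=z^p$ and dynamics $dX=Qu\,dt+dW$, where $Q$ is bounded and uniformly $\gamma$-Hölder in $x$. One can take $d=1$. For $d=2$ one can also make the data at time $t$ depend on $\mu$ only through $\mu_t$.*

**(b)** *For any bounded concave modulus of continuity $\omega$ with $\int_0^1dr/\omega(r)<\infty$: a game satisfying (A1)–(A5) with $d=1$ and $\sigma=0$, whose drift has modulus $\omega$ and is locally Lipschitz away from $x=0$.*

**(c)** *A linear-quadratic game satisfying (3) and every hypothesis of Theorem 1, except that $c_1$ and $c_2$ are both positive.*

I do not settle the case of subquadratic cost with a nondegenerate but merely continuous $A$.

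**Method.** The main step is upper semicontinuity of $\operatorname{val}$. We represent the value by classical subsolutions, following the duality idea of Fleming–Vermes [FV], and take their upper relaxed limit in the sense of Barles–Perthame [BP]. We then prove a submartingale inequality for this limit. That inequality is local, so different arguments can be used in different regions.

Under (P) we combine the compactness-and-uniqueness argument of Gyöngy–Krylov [GK] with a Girsanov correction, as in the generalized couplings of Kulik–Scheutzow [KuS]. The fixed point scheme follows [La, SS].

## 3. The control problem for a fixed flow

We use the following standard fact.

**(Y)** *Let finite measures $\Pi_n\to\Pi$ converge weakly on a product of two Polish spaces and have the same first marginal. Let $F_n,F$ be Borel and continuous in the second variable, with $F_n(a,\cdot)\to F(a,\cdot)$ uniformly on compact sets for almost every $a$. If the $F_n$ are uniformly integrable with respect to $\Pi_n$, then $\Pi_n(F_n)\to\Pi(F)$. If only their negative parts are, then $\liminf\Pi_n(F_n)\ge\Pi(F)$.*

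For bounded $F_n=F$, see [JM] or [SS, Section 3]. The general case follows by tightness and truncation.

Throughout, we use $\ell(r)\le\varepsilon r+C_\varepsilon$.

**Lemma 5.** *If $\|\mu\|\le r$ and $\Pi\in\mathcal R(\mu)$, then*
$$\eta_t(V)\le e^{ct}\big(\nu(V)+c\,\Pi(H)+T\ell(r)\big)+c_1\int_0^te^{c(t-s)}\mu_s(V)\,ds.\tag{4}$$
*For every $\varepsilon>0$ there is $C_\varepsilon$, independent of $r,\mu,\Pi$, such that*
$$\Pi(H)\le2J(\mu,\Pi)+\varepsilon r+C_\varepsilon.\tag{5}$$

*Proof.* By (A2), identity (1) extends to $C^2$ functions that are constant outside a compact set. Take a smooth, concave, nondecreasing $\zeta$ with $\zeta(z)=z$ for $z\le1$ and $\zeta$ constant for $z\ge2$. Put $\zeta_N=N\zeta(\cdot/N)$. Since $0\le\zeta_N'\le1$ and $z\zeta_N'(z)\le\zeta_N(z)$,
$$L\zeta_N(V)\le\zeta_N'(V)LV\le c\,\zeta_N(V)+cH+c_1\mu_t(V)+\ell(r).$$
Gronwall's lemma and $N\to\infty$ give (4).

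In particular $\|\eta\|\le C(\Pi(H)+r)$. By (A4), $J$ is well defined in $(-\infty,\infty]$ and
$$J\ge\Pi(H)-(T+1)\big(\varepsilon'(\|\eta\|+r)+C_{\varepsilon'}\big).$$
Taking $\varepsilon'$ small gives (5). ∎

**Lemma 6.** *For each $\Pi\in\mathcal R(\mu)$ of finite cost there is a feedback pair in $\mathcal R(\mu)$ with the same $\eta$ and no greater cost.*

*Proof.* The set in (A5) is closed, because $f$ has compact sublevel sets in $u$. For $\eta_t\,dt$-almost every $(t,x)$ it therefore contains the $q$-average $(\bar A,\bar B,\bar f)$. Hence
$$\{u:\ A(t,x,u)=\bar A,\ B(t,x,u)=\bar B,\ f(t,x,u)\le\bar f\}$$
is nonempty and compact. A Borel set with compact sections has a Borel selector $v$ [Ke, Theorem 18.18]. Put $v=u_0$ on the exceptional null set. Equation (1) is unchanged, and $H(v)\le\bar f+\ell(V+\|\mu\|)$ is integrable. ∎

Without (H2.3) the coefficients need not be integrable, so the usual superposition principle does not apply directly. We reduce to it by a change of variables. See [BRS, KrS] for related extensions.

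Trevisan's theorem [Tr, Theorem 2.5] states the following. A weakly continuous probability solution of a Fokker–Planck–Kolmogorov equation on $\mathbb R^n$, whose Borel coefficients are integrable against the solution, is the marginal flow of a continuous solution of the martingale problem.

**Lemma 7.** *Assume (A2) and (A3). Every feedback pair $(v,\eta)\in\mathcal R(\mu)$ is realized by a $D$-valued weak solution of (2) with $\alpha_t=v(t,X_t)$ and $X_t\sim\eta_t$. Moreover $\sup_\tau\mathbb EV(X_\tau)<\infty$ over stopping times $\tau\le T$. If (3) holds, then $\mathbb E\sup_tV(X_t)<\infty$.*

*Proof.* Evaluate all coefficients at $u=v(t,x)$, and take $L^p$ norms with respect to $\eta_t\,dt$. Choose $0\le\chi_k\in C_c^\infty(D)$ whose positivity sets cover $D$, and put $F_k=(\chi_k,x\chi_k)$. Choose $\varepsilon_k>0$ with
$$\sum_k\varepsilon_k\big(\|F_k\|_{C^2}+\|LF_k\|_{L^1}+\|(\nabla F_k)\sigma\|_{L^2}\big)<\infty,$$
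and set $F=\sum\varepsilon_kF_k=(\chi,x\chi)$. Then $\chi>0$ on $D$, the set $F(D)\cup\{0\}$ is compact, and $F$ has the left inverse $\pi(z_0,z')=z'/z_0$.

For $\psi\in C_c^\infty(\mathbb R^{1+d})$, apply (1) to $\psi$ composed with the partial sums of $F$, and pass to the limit. This shows that $F_\#\eta_t$ solves the equation with drift $(LF)\circ\pi$ and volatility $((\nabla F)\sigma)\circ\pi$, both set to zero off $F(D)$. Trevisan's theorem gives a continuous martingale solution $Z$, necessarily with values in $F(D)\cup\{0\}$.

Every $\varphi\in C_c^2(D)$ equals $\psi\circ F$ for some $\psi\in C_c^2(\{z_0>0\})$: multiply $\varphi\circ\pi$ by a cutoff in $z_0$. Hence $X=\pi(Z)$ solves the martingale problem for $L$ until the exit time $\tau_N$ of $Z$ from $F(\{V<N\})$. Therefore
$$\mathbb EV(X_{\tau\wedge\tau_N})\le\nu(V)+\|(LV)^+\|_{L^1}.$$
The right side is finite by (A3) and (4). Thus $\mathbb P(\tau_N\le T)\le C/N$, so $Z$ never reaches $0$. Fatou's lemma bounds $\mathbb EV(X_\tau)$. The usual martingale representation gives $W$ on an extension of the space.

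Under (3), put $S_N=\sup_{t\le T\wedge\tau_N}V(X_t)$, which is integrable. The Burkholder–Davis–Gundy and Young inequalities give
$$\mathbb ES_N\le C+C\,\mathbb E\Big(S_N\int_0^T(V+H)\,dt\Big)^{1/2}\le C'+\tfrac12\mathbb ES_N.$$
Let $N\to\infty$. ∎

A **subsolution** for $\mu$ is a function $\phi=\phi^0(t,x)+k(t)$, with $\phi^0\in C^{1,2}([0,T]\times D)$ bounded above and $k$ Lipschitz, such that $\phi(T,\cdot)\le g$ and
$$\partial_t\phi+L\phi+f\ge0\qquad\text{for almost every }t\text{ and all }(x,u).$$

**Lemma 8.** *For every real $a<\operatorname{val}(\mu)$ there is a subsolution with $\nu(\phi(0,\cdot))\ge a$. Here $\inf\emptyset=\infty$.*

*Proof.* Choose $\kappa\ge1$ with $LV\le\kappa(V+H)$. For $0<\delta<1/(4\kappa)$ and $\psi\in C_c^\infty([0,T]\times D)$ put
$$\phi_\psi=\psi-\delta e^{-(\kappa+1)t}V,\qquad S_\psi=f+(\partial_t+L)\phi_\psi,\qquad S^T_\psi=g-\phi_\psi(T,\cdot).$$
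We have $S_0\ge f+\delta e^{-(\kappa+1)t}(V-\kappa H)$. By (A2) and (A4), for some $\delta'>0$,
$$S_\psi\ge\delta'(V+H)-C_\psi,\qquad S_\psi^T\ge\delta'V-C_\psi.\tag{6}$$

Let $\mathcal X$ consist of all pairs $(\Pi,m)$, where $\Pi$ is a nonnegative measure on $[0,T]\times D\times U$ with time marginal $dt$, and $m$ is a probability measure on $D$. Define
$$\mathcal L(\Pi,m;\psi)=\Pi(S_\psi)+m(S^T_\psi)+\nu(\phi_\psi(0,\cdot)).$$
By (6) and (Y), each $\mathcal L(\cdot\,;\psi)$ has weakly compact sublevel sets. These functions are all finite on the same nonempty convex set $\mathcal X_0$. There $\mathcal L$ is affine in $(\Pi,m)$ and in $\psi$.

Suppose $\sup_\psi\mathcal L(\Pi,m;\psi)<\infty$. Then the part linear in $\psi$ vanishes:
$$\Pi((\partial_t+L)\psi)=m(\psi(T,\cdot))-\nu(\psi(0,\cdot))\quad\text{for all }\psi.$$
So (1) holds for almost every $t$, and for $t=T$ with $\eta_T=m$. The proof of (4) bounds $\eta_t(V)$ uniformly over these times. The right side of (1) is continuous in $t$, so tightness gives a weakly continuous version of $\eta$. Thus $\Pi\in\mathcal R(\mu)$ and $m=\eta_T$. By (5),
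$$\mathcal L(\Pi,m;0)\ge J-\delta\kappa\,\Pi(H)-\delta\nu(V)\ge(1-2\delta\kappa)\operatorname{val}(\mu)-C\delta.$$
Fix $\delta$ so small that the right side exceeds $a$.

The compact sets $\{\mathcal L(\cdot\,;\psi)\le a\}$ now have empty intersection. The same is true for finitely many of them, given by $\psi_1,\dots,\psi_n$. The image of $\mathcal X_0$ under $(\mathcal L(\cdot\,;\psi_i))_{i\le n}$ is convex and disjoint from $(-\infty,a]^n$. A separating hyperplane yields a convex combination $\psi$ of the $\psi_i$ with $\mathcal L(\cdot\,;\psi)\ge a$ on $\mathcal X$.

Let $j(t)=\min_{x,u}S_\psi(t,x,u)$, a bounded Borel function, and let $j_T=\min S_\psi^T$. Taking $\Pi$ and $m$ concentrated on measurably selected minimizers gives
$$\nu(\phi_\psi(0,\cdot))+j_T+\int_0^Tj(s)\,ds\ge a.$$
So $\phi=\phi_\psi+j_T+\int_t^Tj(s)ds$ is the required subsolution. ∎

**Lemma 9.** *Let $\phi$ be a subsolution for $\mu$.*

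(a) *Let $\Psi\in C^{1,2}$ satisfy $\Psi\ge\varepsilon V-C$ for some $\varepsilon>0$. If $\Psi(T,\cdot)\ge g$, and $\partial_t\Psi+L\Psi+f\le0$ at $u=u_0$, then $\phi\le\Psi$.*

(b) *For $\|\mu\|\le r$ and every $\varepsilon>0$,*
$$\phi\le(Cc_2+\varepsilon)V+\varepsilon r+C_\varepsilon,\qquad\operatorname{val}(\mu)\le\varepsilon r+C_\varepsilon,\tag{7}$$
*with constants independent of $r,\mu,\phi$. In particular $\mathcal R(\mu)\ne\emptyset$ and $\operatorname{val}(\mu)$ is finite.*

*Proof.* (a) The maximum $M(t)=\max_x(\phi-\Psi)(t,x)$ is attained in a fixed compact set and is Lipschitz in $t$. For almost every $t$, at a maximizer and at $u=u_0$,
$$M'(t)=\partial_t(\phi-\Psi)\ge-L(\phi-\Psi)\ge0.$$
Hence $M(t)\le M(T)\le0$.

(b) Let $\varepsilon\le1$. Put $a=c_2+\varepsilon$, $k=\varepsilon r+C_\varepsilon$ and $l=cH(u_0)+c_1r+k$. At $u_0$ we have $f,g\le aV+k$ and $LV\le cV+l$. So (a) applies to
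$$\Psi=ae^{(c+1)(T-t)}V+k+(T-t)\big(k+e^{(c+1)T}al\big).$$
Since $c_1c_2=0$, we have $al\le C\varepsilon r+C'_\varepsilon$. Renaming $\varepsilon$ gives the first bound, and Lemma 8 gives the second. The value is bounded below by (5). ∎

## 4. Upper semicontinuity of the value

**Proposition 10.** *If $\mu^n\to\mu$ and all points of $[0,T)\times D$ are regular for $\mu$, then*
$$\limsup_n\operatorname{val}(\mu^n)\le\operatorname{val}(\mu).$$

A subscript $n$ refers to the data for $\mu^n$. By Lemma 8, choose subsolutions $\phi_n$ with $\nu(\phi_n(0,\cdot))\ge\operatorname{val}(\mu^n)-1/n$. Define
$$w(t,x)=\lim_{j\to\infty}\sup\{\phi_n(s,y):n\ge j,\ |s-t|+|y-x|\le1/j\}.$$
This function is upper semicontinuous with values in $[-\infty,\infty)$. By (7), for every $\varepsilon>0$,
$$\phi_n,\ w\le(Cc_2+\varepsilon)V+C_\varepsilon.\tag{8}$$

We first check that
$$w(T,\cdot)\le g.\tag{9}$$
Fix $x_0$ and $\varepsilon>0$. By (A1), $g_n\le g(x_0)+\varepsilon$ on a neighbourhood of $x_0$ for large $n$. Take a smooth $\xi$, compactly supported in that neighbourhood, with $0\le\xi\le1$ and $\xi(x_0)=1$. For large $K$, the function $\Gamma=g(x_0)+\varepsilon+K(1-\xi)V$ dominates these $g_n$.

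At $u_0$ we have $L_nV\le CV$ and $L_n\Gamma+f_n\le CV$, with one constant $C$. Lemma 9(a) gives $\phi_n\le\Gamma+(e^{C(T-t)}-1)V$. Hence $w(T,x_0)\le g(x_0)+\varepsilon$, which proves (9).

### The local inequality

Given $(s,y)$ and $\rho>0$, write
$$\mathcal B_k=\{(t,x)\in[0,T]\times\mathbb R^d:\ |t-s|\le k\rho,\ |x-y|\le k\rho\}.$$

**Lemma 11.** *Suppose $\mathcal B_3$ lies in a set $I\times O$ where (P) or (E) holds. Let $X$ solve (2) from $(s,y)$, with $\alpha_t=v(t,X_t)$ and $\mathbb E\int_s^TH(\alpha_t)dt<\infty$. For $s<t_1\le\min(s+\rho,T)$, put $\tau=t_1\wedge\inf\{t\ge s:|X_t-y|\ge\rho\}$. Then*
$$w(s,y)\le\mathbb E\Big[w(\tau,X_\tau)+\int_s^\tau f(t,X_t,\alpha_t)\,dt\Big].\tag{10}$$

*Proof.* We may assume $w(s,y)>-\infty$. Add a constant $C_0$ to $f_n,f$, and subtract $C_0t$ from $\phi_n,w$. This changes neither (10) nor the differential inequalities. We may thus assume that on $\mathcal B_3$
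$$H\le f_n,f\le CH,\qquad|A_n|+|B_n|\le CH,\qquad\phi_n\le C.$$
For $K>0$ put
$$\theta=\tau\wedge\inf\Big\{t:\int_s^tf\ge K\Big\},\qquad S=w(\theta,X_\theta)+\int_s^\theta f,$$
where $f$ is evaluated along $(t,X_t,\alpha_t)$. It suffices to prove $w(s,y)\le\mathbb ES$, since Fatou's lemma then gives (10) as $K\to\infty$.

Along a subsequence, choose $(s_n,y_n)\to(s,y)$ with $\phi_n(s_n,y_n)\to w(s,y)$. Extend all state processes as constants before their starting times, and put $\alpha_t=u_0$ for $t<s$. Fix a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on $\mathcal B_2$ and to $0$ outside $\mathcal B_{5/2}$.

**Case (P).** Work on the canonical space $\Omega$ of $(X,W)$, with $W$ a Brownian motion on $[0,T]$.

*Step 1: approximating processes.* Consider the random functions of $(t,z)$
$$\chi B_n(t,z,\alpha_t),\qquad\chi\sigma_n(t,z,\alpha_t),\qquad\chi G(t,X_{t\wedge\tau},z,\alpha_t),$$
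where $\chi=\chi(t,z)$. Mollify them in $z$ at a scale $\delta_n\to0$ to obtain $\tilde B_n,\tilde\sigma_n,\tilde G_n$. Let $\tilde L_n$ be the generator with coefficients $\tilde B_n,\tilde\sigma_n$. For $|t-s|\le2\rho$ put
$$e_n(t)=\sup_{|z-y|\le2\rho}\big|\tilde L_n\phi_n(t,z)-L_n\phi_n(t,z,\alpha_t)\big|,$$
and put $e_n(t)=0$ otherwise. By dominated convergence we can choose $\delta_n$ so that $\mathbb E\int e_n\,dt\le1/n$.

Let $Y^n$ solve
$$dY^n=\tilde B_n(t,Y^n)\,dt+\tilde\sigma_n(t,Y^n)\big(dW+\tilde G_n(t,Y^n)\,dt\big),\qquad Y^n_{s_n}=y_n.$$
The Lipschitz constant of the drift and the squared Lipschitz constant of the volatility are at most $C_nH(\alpha_t)$, which is integrable in $t$. So a strong solution exists [LR, Theorem 3.1.1].

*Step 2: convergence.* The drift and squared volatility are bounded by $CH(\alpha_t)$, uniformly in $n$. By Aldous's criterion the $Y^n$ are tight. Along a subsequence, the law of $(X,W,Y^n)$ converges to that of a triple $(X,W,Y)$.

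For fixed time and sample point, (A1) shows that $\tilde B_n,\tilde\sigma_n,\tilde G_n$ converge uniformly in $z$ to $\chi B,\chi\sigma,\chi G$. Write the martingale problem for $(W,Y^n)$, and test it against bounded continuous functions of the past of $(X,W,Y^n)$. The resulting integrands are dominated by $C(1+\int H(\alpha_t)dt)$. So (Y), with first factor $\Omega$, lets us pass to the limit.

Consequently $W$ is a Brownian motion for the filtration of $(X,W,Y)$, and from time $s$ on
$$dY=\chi B\,dt+\chi\sigma\,(dW+\chi G\,dt),\qquad Y_s=y.$$
Indeed, the limiting martingale problem identifies the drift of $Y$ and all brackets of $(W,Y)$. The difference of the two sides is therefore a local martingale with zero bracket. The process $X$ still solves (2).

By (P), $Y=X$ until $\tau$ or until $|Y-y|=2\rho$. Hence $Y=X$ on $[s,\tau]$. Applying (Y) to $1\wedge\sup_{t\le\tau}|Y_t-X_t|$ gives $\sup_{t\le\tau}|Y^n_t-X_t|\to0$ in probability. Since $G$ vanishes on the diagonal, along a further subsequence we have, almost surely,
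$$\sup_{t\le\tau}|Y^n_t-X_t|\to0,\qquad\int_0^\tau\big(|\tilde G_n(t,Y_t^n)|^2+e_n\big)dt\to0.\tag{11}$$

*Step 3: removing the correction.* Let $\theta_n$ be the first time $t\ge s_n$ at which
$$t\ge\theta,\quad\text{or}\quad|Y_t^n-y|\ge2\rho,\quad\text{or}\quad\int_{s_n}^t(|\tilde G_n|^2+e_n)\ge1.$$
By (11), almost surely $\theta_n=\theta$ for large $n$.

Let $Z_n$ be the stochastic exponential of $-\int_{s_n}^{\theta_n}\tilde G_n\,dW$. It has mean $1$ and tends to $1$ in probability, hence in $L^1$. Under $Z_n\mathbb P$, the process $Y^n$ has generator $\tilde L_n$ up to $\theta_n$. Itô's formula gives
$$\phi_n(s_n,y_n)\le\mathbb E[Z_nS_n],\qquad S_n=\phi_n(\theta_n,Y^n_{\theta_n})+\int_{s_n}^{\theta_n}\big(f_n(t,Y_t^n,\alpha_t)+e_n\big)dt.$$
Since $\int_s^\theta H(\alpha_t)dt\le K$, the $S_n$ are bounded above by one constant. Also $\limsup S_n\le S$ almost surely. For every $N$,
$$\mathbb E[Z_nS_n]\le\mathbb E[Z_n(S_n\vee(-N))]=\mathbb E[S_n\vee(-N)]+o(1).$$
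Fatou's lemma, followed by $N\to\infty$, gives $w(s,y)\le\mathbb ES$.

**Case (E).** Put $\bar A=\chi A+(1-\chi)\mathrm{Id}$. This matrix is bounded, uniformly elliptic, and continuous in $x$ uniformly in $t$. The martingale problem for $\bar A$ with any bounded Borel drift is therefore well posed [SV, Theorem 7.2.1].

*Step 1: continuous randomized feedbacks.* Let $q$ be a continuous map from $[0,T]\times\mathbb R^d$ to the probability measures on a finite subset of $U$. A superscript $q$ denotes averaging over $u$. Let $P^q$ solve the martingale problem for $(\bar A,\chi B^q)$ from $(s,y)$.

Define the path functionals $\theta^q,S^q$ as $\theta,S$ were defined, with $f^q$ in place of $f$. They depend only on the path stopped at $\tau$, and $S^q\le C+K$. We claim that
$$w(s,y)\le\mathbb E^{P^q}S^q.\tag{12}$$

The coefficients $(\chi A_n^q+(1-\chi)\mathrm{Id},\ \chi B_n^q)$ are uniformly bounded and continuous in $x$. So their martingale problems have solutions $P_n$ from $(s_n,y_n)$ [SV, Theorem 6.1.7], and these solutions are tight. For each $t$ the coefficients converge uniformly in $x$ to $(\bar A,\chi B^q)$. By uniqueness, $P_n\to P^q$.

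For all but countably many $\rho'<\rho$, the exit time from the ball of radius $\rho'$, capped at $t_1$, is a $P^q$-almost surely continuous function of the path. The time at which $\int_s^t(\chi f^q+1-\chi)$ reaches $K$, capped at $t_1$, is continuous because the integrand is at least $1$. Let $\theta'$ be the minimum of these two times. For large $n$ we have $\theta'\ge s_n$ under $P_n$, and Itô's formula gives
$$\phi_n(s_n,y_n)\le\mathbb E^{P_n}\Big[\phi_n(\theta',X_{\theta'})+\int_{s_n}^{\theta'}f_n^q\,dt\Big].$$
Use Skorokhod's representation and Fatou's lemma to let $n\to\infty$. Then let $\rho'\uparrow\rho$, so that $\theta'\uparrow\theta^q$. Upper semicontinuity of $w$ gives (12).

*Step 2: approximating $v$.* Let $\mathfrak n$ be the occupation measure of $(t,X_t)$ on $[s,\tau]$. Then $H(v)\in L^1(\mathfrak n)$. Take a dense sequence $u_0,u_1,\dots$ in $U$. Let $v_k$ be the point nearest to $v$ among those $u_j$, $j\le k$, with $H(u_j)\le H(v)+H(u_0)$; break ties by the index.

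Then $v_k\to v$ pointwise. Since $|B|^2+f\le CH$, dominated convergence gives $B^{v_k}\to B^v$ in $L^2(\mathfrak n)$ and $f^{v_k}\to f^v$ in $L^1(\mathfrak n)$. Approximate each simplex-valued map $\delta_{v_k}$ in $L^2(\mathfrak n)$ by continuous ones. Passing to a subsequence, we obtain maps $q_k$ as in Step 1 with
$$\int_s^\tau\big(|B^{q_k}-B^v|^2+|f^{q_k}-f^v|\big)(t,X_t)\,dt\to0\quad\text{almost surely}.\tag{13}$$

Put $G_k=\sigma^\top(2A)^{-1}(B^{q_k}-B^v)$ along $X$. Then $\sigma G_k=B^{q_k}-B^v$ and $\int_s^\tau|G_k|^2\to0$. Let
$$\zeta_k=\tau\wedge\inf\Big\{t:\int_s^t|G_k|^2\ge1\Big\},$$
and let $Z_k$ be the stochastic exponential of $\int_s^{\zeta_k}G_k\,dW$. As before, $Z_k\to1$ in $L^1$.

Under $Z_k\mathbb P$, the process $X$ solves the martingale problem for $(\bar A,\chi B^{q_k})$ up to $\zeta_k$. Continuing it after $\zeta_k$ by solutions of that problem produces the law $P^{q_k}$. Hence the laws of the path stopped at $\tau$ under $\mathbb P$ and under $P^{q_k}$ differ in total variation by at most
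$$\mathbb E|Z_k-1|+2\,\mathbb E[Z_k1_{\{\zeta_k<\tau\}}]\to0.$$
So (12) yields $w(s,y)\le\mathbb E[S^{q_k}\vee(-N)]+o(1)$ for every $N$.

By (13) and $f\ge1$, we have $\theta^{q_k}\to\theta$ and $\limsup S^{q_k}\le S$ almost surely. Fatou's lemma and $N\to\infty$ finish the proof. ∎

### Proof of Proposition 10

Take a feedback pair in $\mathcal R(\mu)$ with finite cost $J$, and realize it by $X$ as in Lemma 7. The variables $w^+(\tau,X_\tau)$, over all stopping times $\tau\le T$, are uniformly integrable. If $c_2=0$, this follows from (8) and $\sup_\tau\mathbb EV(X_\tau)<\infty$. Otherwise it follows from (8) and $\mathbb E\sup_tV(X_t)<\infty$.

Fix $N>1/T$ and put $T_N=T-1/N$. By compactness there is $\rho>0$ such that the hypothesis on $\mathcal B_3$ in Lemma 11 holds at every point of $[0,T_N]\times\{V\le N\}$.

Set $\tau_0=0$. If $V(X_{\tau_k})>N$, set $\tau_{k+1}=\tau_k$. Otherwise set
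$$\tau_{k+1}=T_N\wedge(\tau_k+\rho)\wedge\inf\{t\ge\tau_k:|X_t-X_{\tau_k}|\ge\rho\}.$$
Almost every regular conditional law of $X$ given its past up to $\tau_k$ solves the same martingale problem from $(\tau_k,X_{\tau_k})$ [SV, Theorem 1.2.10], and has finite expected $\int H(\alpha_t)dt$. By Lemma 11,
$$\mathbb E\Big[w(\tau_k,X_{\tau_k})+\int_0^{\tau_k}f\,dt\Big]$$
is nondecreasing in $k$.

By continuity of paths, $\tau_k$ is eventually equal to a stopping time $\tau^N$. On $\{\sup_tV(X_t)\le N\}$ we have $\tau^N=T_N$, so $\tau^N\to T$ almost surely. Let $k\to\infty$ and then $N\to\infty$. Uniform integrability, upper semicontinuity and (9) give $\nu(w(0,\cdot))\le J$.

Finally, by (8) and Fatou's lemma,
$$\limsup_n\operatorname{val}(\mu^n)\le\limsup_n\nu(\phi_n(0,\cdot))\le\nu(w(0,\cdot))\le J.$$
By Lemma 6, the infimum of these costs $J$ is $\operatorname{val}(\mu)$. ∎

## 5. Proof of Theorem 1

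**An invariant compact set.** Put $M=c+2c_1+1$ and $r=Re^{MT}$. Suppose that $\mu_t(V)\le Re^{Mt}$ for all $t$, and that $\Pi\in\mathcal R(\mu)$ has cost at most $\operatorname{val}(\mu)+1$. By (5) and (7), $\Pi(H)\le\varepsilon r+C_\varepsilon$ for every $\varepsilon>0$. We can therefore fix $R$ so large that, for all such $\mu$ and $\Pi$,
$$\Pi(H)\le R,\qquad e^{cT}\big(\nu(V)+c\,\Pi(H)+T\ell(r)\big)\le R/2.$$
Since $c_1/(M-c)\le1/2$, estimate (4) gives
$$\eta_t(V)\le Re^{Mt}.\tag{14}$$
For $\varphi\in C_c^\infty(D)$, (A2) gives $|L^\mu\varphi|\le\varepsilon H+C_{\varphi,\varepsilon}$. Hence
$$|\eta_t(\varphi)-\eta_s(\varphi)|\le\inf_{\varepsilon>0}\big(\varepsilon R+C_{\varphi,\varepsilon}|t-s|\big).\tag{15}$$

Let $\mathcal K$ be the set of flows satisfying (14) and (15). It is convex and contains the constant flow $\nu$. Give it the locally convex topology of the seminorms $\sup_t|\eta_t(\varphi)|$, with $\varphi$ in a countable subset of $C_c^\infty(D)$ that is dense in $C_0(D)$. By the Prokhorov and Arzelà–Ascoli theorems, $\mathcal K$ is compact and metrizable. Convergence in $\mathcal K$ implies convergence of flows.

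For $\mu\in\mathcal K$, let $\Phi(\mu)\subset\mathcal K$ be the set of flows of minimizers of $J(\mu,\cdot)$. This set is convex.

**Closed graph.** Let $\mu^n\to\mu$ in $\mathcal K$, and let $\Pi_n\in\mathcal R(\mu^n)$ have cost at most $\operatorname{val}(\mu^n)+1/n$. The numbers $\Pi_n(V+H)$ are bounded. So, along a subsequence, $\Pi_n\to\Pi$ weakly and $\eta^n\to\eta$ in $\mathcal K$. The $(t,x)$-marginal of $\Pi$ is $\eta_t\,dt$, and $\Pi(H)\le R$.

By (A2), the functions $L^{\mu^n}\varphi$ are uniformly integrable with respect to $\Pi_n$. Hence (A1) and (Y) give $\Pi\in\mathcal R(\mu)$. By (A4) and (14), the negative parts of the costs are uniformly integrable. Therefore (Y) and Proposition 10 give
$$J(\mu,\Pi)\le\liminf_nJ(\mu^n,\Pi_n)\le\operatorname{val}(\mu).$$
Taking $\mu^n=\mu$ shows that $\Phi(\mu)\neq\emptyset$. Taking the $\Pi_n$ optimal shows that $\Phi$ has closed graph.

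The Kakutani–Fan–Glicksberg theorem gives $\mu\in\Phi(\mu)$. Lemma 6 supplies the feedback $v$, and Lemma 7 supplies the process. ∎

## 6. Proofs of the criteria

**Proof of Proposition 2.** Let $N\ge0$ be a bounded continuous semimartingale with $N_s=0$ and drift at most $H(\alpha_t)\kappa(N_t)$. Suppose $\kappa\ge0$ is continuous and nondecreasing, with $\int_0^1dz/\kappa(z)=\infty$. The Itô–Tanaka formula for the concave $C^1$ function $z\mapsto\int_0^z(\kappa+\delta)^{-1}$ gives, after localization,
$$\mathbb E\int_0^{N_t}\frac{dz}{\kappa(z)+\delta}\le\mathbb E\int_s^TH(\alpha_t)\,dt.$$
Letting $\delta\downarrow0$ shows that $N\equiv0$. We apply this to processes stopped at $\tau$.

1. Take $G=0$, $N=|X-Y|^2$ and $\kappa(z)=\sqrt z\,\omega(\sqrt z)$.

2. Take $G=0$. The bound on $\Delta\sigma$ makes the local time of $X-Y$ at zero vanish, by the Yamada–Watanabe–Le Gall argument [RY, Lemma IX.3.3]. Take $N=|X-Y|$ and $\kappa=\omega$.

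3. Let $\Gamma$ be the projection of $\Delta B$ onto the closed ball of radius $C\sqrt H$ about $0$, and put $G=(\sigma^\top(2A)^{-1})(t,y,u)\,\Gamma$. This map is continuous in $(x,y,u)$, vanishes on the diagonal, and satisfies $|G|^2\le C^2H/(2\lambda)$. Moreover $|\Delta B-\sigma(t,y,u)G|\le CH|x-y|$. Take $N=|X-Y|^2$ with $\kappa$ linear. ∎

**Proof of Corollary 3.** Use $1+V$ in place of $V$, and $H=1+h(|u|)$. Since $V_0=o(V)$, we have $V_0\le\varepsilon V+C_\varepsilon$ and $\sup_s\mu_s(V_0)\le\varepsilon\|\mu\|+C_\varepsilon$.

Thus (H1) and (H3) give (A1), (A2), and (A4) with $c_2=0$. The inequality $\langle Qu,\nabla V\rangle\le h(|u|)+h^*(|Q^\top\nabla V|)$ and (H2.1) give (A3). Convexity of $U$ and $f$ gives (A5).

Alternative 1 implies Proposition 2(1), since $|u|\le CH$. Alternative 2 implies (E).

For alternative 3, put $\gamma=2/p-1$, so that $\gamma+(1-\gamma)/2=1/p$. Then
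$$|x-y|^\gamma|u|\le C\,(H|x-y|)^\gamma(\sqrt H)^{1-\gamma}\le C\big(H|x-y|+\sqrt H\big).$$
Locally $b$ is bounded and $\sqrt A$ is Lipschitz, so Proposition 2(3) applies. ∎

**Lacker's theorem.** The assumptions of [La, Theorem 2.1] involve exponents $p'>p\ge\max(1,p_\sigma)$ with $p_\sigma\le2$, and a coercivity constant $c_3$. Take $V=(1+|x|^2)^{p'/2}$ and $H=1+c_3|u|^{p'}$.

Convergence of flows implies $p$-Wasserstein convergence of their marginals, which gives (A1). His growth conditions and Young's inequality give (A2)–(A4), with our $c_2$ equal to $0$. His convexity assumption is (A5), and his Lipschitz condition implies Proposition 2(1).

## 7. Proof of Theorem 4

In each example (A2) and (A3) hold. By Lemma 7, an equilibrium would be realized by a process $X$.

### (a) The Hölder threshold

Put $p'=p/(p-1)$, $T=1$ and $\nu=\delta_0$. Since $\gamma<2/p-1$, we can choose $\beta\in(0,1/2)$ with $\beta(1-\gamma)>1/p'$. Choose $\Lambda\ge1$ so that the event
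$$\mathcal E=\{|W_t|\le\Lambda t^\beta\text{ for all }t\le1\}$$
has probability at least $3/4$. The choice of $\beta$ ensures that
$$C_*=(3\Lambda)^p\int_0^1t^{-p(1-\beta+\beta\gamma)}\,dt<\infty.$$
Fix $K>4C_*$. Let $\kappa:\mathbb R\to[0,1]$ be Lipschitz, equal to $0$ on $(-\infty,\Lambda]$ and to $1$ on $[2\Lambda,\infty)$. With $U=\mathbb R$, define
$$a(\mu)=\big(\mu_1(\kappa)-\tfrac12\big)^+,\qquad Q^\mu(t,x)=\min\big\{1,(x-\Lambda t^\beta-a(\mu)t^{1/p'})^+\big\}^\gamma,$$
$$dX=Q^\mu(t,X)\,u\,dt+dW,\qquad f=|u|^p,\qquad g=-K\kappa.$$
Hypotheses (H1), (H2.1) and (H3) hold with $h(z)=z^p$, $V=(1+|x|^2)^{p/2}$ and $V_0=(1+|x|^2)^{1/2}$.

Suppose an equilibrium exists, with control $\alpha$, and write $a=a(\mu)$.

*Case $a>0$.* By Hölder's inequality, almost surely
$$|X_t-W_t|\le t^{1/p'}\Big(\int_0^t|\alpha_s|^pds\Big)^{1/p}<at^{1/p'}\quad\text{for all small }t>0.$$
On $\mathcal E$, therefore, $X_t<\Lambda t^\beta+at^{1/p'}$ for small $t>0$. Until $X$ first meets this curve at a positive time, $Q=0$ and so $X=W$. On $\mathcal E$, however, $W$ never meets the curve at a positive time.

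Hence $X_1=W_1\le\Lambda$ on $\mathcal E$. This gives $\mu_1(\kappa)\le1/4$, contradicting $a>0$.

*Case $a=0$.* The equilibrium cost is at least $-K/2$. Put $\zeta=1\wedge\inf\{t:W_t<-\Lambda t^\beta\}$ and
$$Y_t=W_t+3\Lambda(t\wedge\zeta)^\beta.$$
For $0<t<\zeta$ we have $Y_t-\Lambda t^\beta\ge t^\beta$, so $Q(t,Y_t)\ge t^{\beta\gamma}$. Thus $Y$ is produced by the control equal to $3\Lambda\beta t^{\beta-1}/Q(t,Y_t)$ on $(0,\zeta)$ and to $0$ otherwise. Its running cost is at most $C_*$.

On $\mathcal E$ we have $Y_1\ge2\Lambda$. The total cost is therefore at most $C_*-3K/4<-K/2$, contradicting optimality.

*Dependence on the current marginal only.* Add a second coordinate $dX^2=u_2\,dt+dW^2$, and let $m_t=\int x_2\,\mu_t(dx)$. In $Q$, replace $a(\mu)t^{1/p'}$ by $|m_t|^{1/p'}$. Take
$$f=|u_1|^p+|u_2|^p,\qquad g=-K\kappa(x_1)-p\,a(\mu)^px_2,$$
where $a(\mu)$ is computed from the first coordinate at time $1$. The same hypotheses hold.

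For fixed $\mu$, the two coordinates are optimized separately. The second control minimizes $|u_2|^p-pa^pu_2$, so $u_2=a^{p'}$. In equilibrium this gives $|m_t|^{1/p'}=at^{1/p'}$. The first coordinate then leads to the same contradiction.

### (b) The Osgood condition

Take $U=\{0\}$, $\nu=\delta_0$, $\sigma=0$, $V=1+x^2$ and $\kappa(x)=\min(1,x^+)$. Let
$$B^\mu(x)=\omega(x^+)-\mu_T(\kappa),\qquad f=0,\qquad g=-\kappa.$$
If $\mu_T(\kappa)>0$ in equilibrium, the drift is negative near $0$. Every trajectory then stays in $(-\infty,0]$, which gives $\mu_T(\kappa)=0$, a contradiction.

If $\mu_T(\kappa)=0$, the equilibrium cost is $0$. But the trajectory defined by $\int_0^{x(t)}dr/\omega(r)=t$ is admissible and has negative cost, again a contradiction.

### (c) Critical growth in both drift and cost

A linear-quadratic counterexample also appears in [La, Section 7]. Here the interaction is only in the drift.

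Take $D=U=\mathbb R^2$, $\sigma=0$ and $T=3\pi/2$. Let $\mathsf R$ be rotation by $\pi/2$, and let $m_t$ be the mean of $\mu_t$. Put
$$B=u+\mathsf Rm_t,\qquad f=|u|^2,\qquad g=x_1^2,\qquad\nu=\delta_{e^{-T\mathsf R}e_1}.$$
The stated hypotheses hold with $V=1+|x|^2$ and $H=1+|u|^2$.

For fixed $\mu$ the problem is strictly convex. Its optimal control is deterministic and constant, and satisfies $u=-X_T^1e_1$. In equilibrium, therefore, $\dot m=\mathsf Rm-m_T^1e_1$. The first component of the variation-of-constants formula gives $(1+\sin T)\,m_T^1=1$. This is impossible, since $\sin T=-1$. ∎
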